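# Two metrics from one receiver or one resonance: uniqueness and a hidden gauge for the JMGT equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Jordan–Moore–Gibson–Thompson equation on an unknown compact manifold, with diffusivity and stiffness given by two unrelated Riemannian metrics. Sources act on an arbitrary open part of the boundary, and the pressure is recorded at one arbitrary point. If the nonlinear coefficient is positive, these data determine the manifold, both metrics and all other coefficients up to a single diffeomorphism. The same holds, up to a constant normalization, if one observes only how one resonance frequency moves under static loads. No condition on geodesics or convexity is imposed. The nonlinearity is necessary: the linearized equation has a frequency-dependent gauge, and uncountably many smooth media in the ball have the same full linear boundary data. The proof combines linearization at static states, boundary layer solutions and the boundary control method.

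## 1. Introduction

### 1.1. Statement of the problem

The Jordan–Moore–Gibson–Thompson (JMGT) equation describes intense ultrasound in viscous, thermally relaxing media. It contains two tensors. The diffusivity sets the speed of wave fronts, and the stiffness sets the speed of low-frequency sound. In an anisotropic material they need not be proportional, and in imaging neither is known.

Let $M$ be a compact connected smooth manifold of dimension $n\ge2$ with nonempty boundary. A *medium* is a tuple $\mathcal M=(M,\mu,g,h,\alpha,q,\beta,\eta)$ of smooth, real, time-independent objects. Here $\mu$ is a positive density, $g$ and $h$ are Riemannian metrics, $\alpha,q,\beta$ are functions, and $\eta\ge0$ is a density on $\partial M$ that is not identically zero. The pressure satisfies

$$
\begin{cases}
\partial_t^3p+\alpha\partial_t^2p+q\partial_tp-\operatorname{div}_\mu(\nabla_g\partial_tp+\nabla_hp)=\partial_t^2(\beta p^2)&\text{in }M,\\
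N_\mu(\nabla_g\partial_tp+\nabla_hp)+\eta p=f&\text{on }\partial M,\\
p=0&\text{for }t<0,
\end{cases}\tag{1.1}
$$

where $N_\mu(X)$ is the outward flux density of a vector field $X$. For $\mu=dV_g$, $h=c^{-2}g$ with $c$ constant, and $p=\partial_tu$, the first line is the time derivative of the source-free equation of Qiu, Xu, Ye and Zhou [18].

Fix a nonempty open set $\Gamma\subset\partial M$. Let $\mathcal D$ be the space of smooth real densities compactly supported in $\Gamma$. An *input* is a smooth real time-dependent density compactly supported in $(0,\infty)\times\Gamma$. We write $p^f$ for the solution with input $f$.

For $s\in\mathbb C$ define $L_s:H^1(M)\to H^1(M)'$ by the bilinear form

$$
\langle L_su,v\rangle=\int_M\Big(\langle du,dv\rangle_h+s\langle du,dv\rangle_g+(s^3+\alpha s^2+qs)uv\Big)\mu+\int_{\partial M}uv\,\eta .
$$

Densities on $M$ or $\partial M$ are viewed as elements of $H^1(M)'$, and also as multiplication operators. The operator $L_0$ is invertible. A *static load* $f\in\mathcal D$ produces the time-independent solution $w^f=L_0^{-1}f$ of the first two lines of (1.1). The linearization at $w^f$ acts on $e^{st}\phi(x)$ through

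$$
L_s^f=L_s-V_s^f,\qquad V_s^f=2s^2\beta w^f\mu .
$$

A point $s\in\Omega:=\mathbb C\setminus(-\infty,0]$ is a *resonance* under the load $f$ if $L_s^f$ has a kernel. It is *simple* if the kernel is spanned by one function $\phi$ and $\langle(\partial_sL_s^f)\phi,\phi\rangle\neq0$. A simple resonance of the unloaded medium continues to a resonance $s(f)$ for small loads.

**Inverse Problem.** Is $\mathcal M$ determined by the map $f\mapsto p^f(\cdot,z)$ for one point $z\in M$? Is it determined by the scalar function $f\mapsto s(f)$?

### 1.2. Main results

Fix an integer $m>n+1$. Let $X_T$ consist of the functions in $H^m((-\infty,T)\times M)$ that vanish for $t<0$.

**Proposition 1.1.** *For each $T>0$, each input $f$ and all small $\varepsilon$, problem (1.1) has a unique small solution $p^{\varepsilon f}\in X_T$. It depends analytically on $\varepsilon$.*

In the next two theorems, $\mathcal M_1$ and $\mathcal M_2$ are media with $\beta_1,\beta_2>0$, and $\Gamma$ is identified with an open subset of both boundaries.

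**Theorem 1.2 (one receiver).** *Let $z_j\in M_j$ be arbitrary interior or boundary points. Suppose that for each $T$, each input $f$ and all small $\varepsilon$,*

$$p_1^{\varepsilon f}(t,z_1)=p_2^{\varepsilon f}(t,z_2),\qquad t<T .$$

*Then there is a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_\Gamma=\mathrm{Id}$, $\Phi(z_1)=z_2$ and*

$$\Phi^*(\mu_2,g_2,h_2,\alpha_2,q_2,\beta_2,\eta_2)=(\mu_1,g_1,h_1,\alpha_1,q_1,\beta_1,\eta_1).$$

**Theorem 1.3 (one resonance).** *Let $s_0$ be a simple resonance of both unloaded media. Suppose that its continuations satisfy $s_1(\varepsilon f)=s_2(\varepsilon f)$ for each $f\in\mathcal D$ and all small $\varepsilon$. Then there are a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_\Gamma=\mathrm{Id}$ and a constant $a>0$ such that*

$$\Phi^*(g_2,h_2,\alpha_2,q_2)=(g_1,h_1,\alpha_1,q_1),\qquad \Phi^*(\mu_2,\beta_2,\eta_2)=a\,(\mu_1,\beta_1,\eta_1).$$

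Both conclusions are optimal, since these transformations preserve the respective data.

Simple resonances are easy to find. Take $h=c^{-2}g$ with $c$ and $\alpha$ constant, and $q=\eta=0$. Each large simple Neumann eigenvalue $\lambda$ of $-\operatorname{div}_\mu\nabla_g$ gives two simple resonances, the nonreal roots of $s^3+\alpha s^2+\lambda(s+c^2)$. They persist under small changes of all coefficients, including $\eta$.

Linear measurements do not suffice, even on the whole boundary.

**Theorem 1.4 (hidden gauge).** *Let $M$ be the unit ball in $\mathbb R^n$, $n\ge2$, with Euclidean $g$, $\mu=dx$, $\eta=dS$ and $\Gamma=\partial M$. Let $\alpha$, $q$ and $c>0$ be constants. Every $C^\infty$ neighborhood of $c^{-2}g$ contains an uncountable family of metrics $h$ with the following properties.*

1. *No two of the pairs $(g,h)$ are related by a diffeomorphism.*
2. *If $\beta=0$, the boundary trace of $p^f$ is the same for all members of the family, for every input and all times.*
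3. *The same is true for small solutions whenever $\beta$ vanishes on the shell $\{1/3<|x|<2/3\}$.*

By Theorem 1.2, any positive $\beta$ separates all these media with a single receiver.

For stationary sources, the gauge found in [18] is the only further ambiguity. Add $F_j\in C^\infty(M_j;\mathbb R)$ to the right side of the equation in (1.1). Start from the rest state $p_{0,j}=L_{j,0}^{-1}(F_j\mu_j)$ instead of $0$.

**Corollary 1.5.** *If the pressures at $z_1$ and $z_2$ agree as in Theorem 1.2, then after a diffeomorphism fixing $\Gamma$, the receivers and $\mu,g,h,q,\beta,\eta$ agree, and*

$$\alpha_2=\alpha_1+2\beta\psi,\qquad F_2=F_1-\operatorname{div}_\mu\nabla_h\psi ,$$

*where $\psi$ is smooth, $N_\mu(\nabla_h\psi)+\eta\psi=0$ on $\partial M$, and $\psi$ vanishes at the receiver.*

### 1.3. Related works and previous literature

The use of nonlinear interactions in hyperbolic inverse problems goes back to Kurylev, Lassas and Uhlmann [13]. For the JMGT equation, [19] recovers nonlinear coefficients from the Dirichlet-to-Neumann map. Our starting point [18] recovers $\beta$, and $\alpha,q,F$ up to gauge, on a known simple manifold from lateral, initial and final data. Fu, Qiu, Zheng and Zhou [7] obtain Hölder stability for lower-order coefficients under a foliation condition. In all three papers the diffusivity and the sound speed are known. Li and Zhang [16] recover a single metric in a linear strongly damped wave equation.

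To our knowledge, no earlier result determines two independent metrics in the JMGT equation. Our theorems do not contain the result of [18], which allows time-dependent coefficients and uses a finite time interval. We use flux inputs and arbitrarily long times, and we prove no stability estimate.

The smooth anisotropic Calderón problem in dimension $n\ge3$ was recently solved in [17] and extended to operators with lower-order terms in [3]. Results of that kind identify an elliptic operator at each frequency up to its own change of variables. Theorem 1.4 shows that these changes of variables cannot always be chosen independently of the frequency. Our proofs do not use [3] or [17].

Observations at a single point appear in [20, 23], for semilinear elliptic and wave equations. The closest precedent for Theorem 1.3 is due to Kurylev, Lassas and Weder [14]. They recover a self-adjoint Schrödinger operator from all its eigenvalues as a Robin coefficient varies, and we borrow their first-variation argument. Here the boundary condition is fixed, the problem is not self-adjoint, and only one resonance is observed.

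Several other ingredients have known sources.

- The shift of $\alpha$ by a background state is the mechanism behind the gauge in [18].
- Oscillating boundary data are classical in boundary determination [12], and their second-order average is an effective potential of the kind studied in [6].
- The boundary control method is due to Belishev and Kurylev [2, 11]; we use it in an algebraic form close to [1].
- Labelling points by harmonic functions follows [15].
- The twist maps in Theorem 1.4 occur in transformation optics [4], and the construction resembles the isospectral ones in [21].

It is observed in [7] that the poor controllability of the JMGT equation obstructs the boundary control method. We avoid this by freezing the frequency and using *the size of a static load as the spectral parameter*.

Section 2 proves well-posedness and carries out the linearization. Section 3 shows that oscillating loads imitate a change of boundary condition, which converts either type of data into a local boundary operator. Section 4 recovers $L_s$ at each large real frequency. Section 5 removes the frequency-dependent gauge and constructs the counterexample.

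## 2. Local well-posedness and linearization at static states

For $s\in\Omega$ and for $s$ near $0$, the numerical range of $h^{-1}+sg^{-1}$ lies in an open half-plane. Thus $L_s^f$ is a holomorphic Fredholm family of index zero there, with the usual elliptic regularity. We write $R(s,f)=(L_s^f)^{-1}$.

We also use unique continuation from Cauchy data. For independent real covectors $\xi,\xi'$, the principal symbol at $\xi+\tau\xi'$ has one root $\tau$ in each open half-plane, by deformation to $s=0$. The characteristics are therefore simple, and Calderón's uniqueness theorem [10, §28.1] applies.

*Proof of Proposition 1.1.* For $\gamma$ large and $\operatorname{Re}s\ge\gamma$,

$$\operatorname{Re}\big(\bar s^2\langle L_su,\bar u\rangle\big)\ge|s|^2\big(|s|^2\|u\|_{L^2}^2+\|u\|_{H^1}^2\big).$$

Hence $L_s$ is invertible. Put $\|u\|_{r,s}=\sum_{j\le r}|s|^{r-j}\|u\|_{H^j}$. For $u=L_s^{-1}(F\mu)$, the inequality above gives the case $r=0$ of

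$$|s|\,\|u\|_{r+1,s}\le C_r\|F\|_{r,s}.$$

The general case follows by induction from the uniform elliptic estimate for $s^{-1}L_s$,

$$\|u\|_{H^{r+1}}\le C\big(|s|^{-1}\|F\|_{H^{r-1}}+|s|^2\|u\|_{H^{r-1}}+\|u\|_{H^r}\big).$$

By the Paley–Wiener and Plancherel theorems, the symbol $F\mapsto s^2L_s^{-1}(F\mu)$ defines a causal operator $\mathcal G$, bounded on $e^{\gamma t}H^m$ and hence on $X_T$. Likewise $L_s^{-1}f$ is polynomially bounded in $s$ for smooth boundary densities $f$, which gives a linear solution operator $\mathcal S$ on inputs. Problem (1.1) becomes

$$p=\mathcal Sf+\mathcal G(\beta p^2).\tag{2.1}$$

Since $X_T$ is a Banach algebra, the analytic contraction principle finishes the proof. ∎

From now on $\gamma$ is large enough for both media, and $s^3+\alpha_js^2+q_js>0$ for $s\ge\gamma$. We extend $f\mapsto w^f$ complex linearly.

**Lemma 2.1.** *Under the hypothesis of Theorem 1.2, for $s>\gamma$, $\psi\in\mathcal D$ and all small complex loads $f$,*

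$$(R_1(s,f)\psi)(z_1)=(R_2(s,f)\psi)(z_2).\tag{2.2}$$

*Also $w_1^f(z_1)=w_2^f(z_2)$ for all $f\in\mathcal D$.*

*Proof.* By polarization, all multilinear terms of the two measurement maps agree. Choose a nonzero $\theta\in C_c^\infty(0,\infty)$ and apply the multilinear terms to the inputs $\theta(t+t_i)\psi_i$, $0\le i\le N$.

By time invariance, the term belonging to $I\subset\{0,\dots,N\}$ is a function of the variables $(t+t_i)_{i\in I}$. It is supported in the positive orthant and grows at most exponentially. Its Laplace transform in these variables is $P_I\prod_{i\in I}\hat\theta(s_i)$, where by (2.1)

$$P_{\{i\}}=L_{s_i}^{-1}\psi_i,\qquad P_I=s_I^2L_{s_I}^{-1}\Big(\beta\mu\sum_{\emptyset\ne J\subsetneq I}P_JP_{I\setminus J}\Big),\qquad s_I=\sum_{i\in I}s_i .$$

So the values of $P_I$ at the receivers agree for large $\operatorname{Re}s_i$, and by analyticity for $\operatorname{Re}s_i>\gamma$.

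Take $(s_0,\psi_0)=(s,\psi)$ and $(s_i,\psi_i)=(\zeta,f)$ for $i\ge1$. Continue meromorphically in $\zeta$ to $\zeta=0$, where all the inverses exist. There $P_{\{i\}}=w^f$ for $i\ge1$. The factor $s_I^2$ makes $P_I$ vanish if $0\notin I$ and $|I|\ge2$. Therefore

$$P_{\{0,\dots,N\}}=N!\,(L_s^{-1}V_s^f)^NL_s^{-1}\psi .$$

This expression is polynomial in $f$, so its values at the receivers also agree for complex $f$. Summing the Neumann series gives (2.2). The last assertion is the equality for $P_{\{1\}}$ at $\zeta=0$. ∎

## 3. Boundary layers

### 3.1. Construction of the boundary layer solutions

Let $\Sigma\Subset\Gamma$ be a coordinate ball with coordinates $y$, and extend them to boundary coordinates $(y,x_n)$ on $M$. We identify functions and densities on $\Sigma$ using $dy$. On $\Sigma$ write $\mu=\mu_0(y)\,dy\,dx_n$.

For $\xi\in\mathbb Z$ and $r\in\mathbb R$, let $\mathscr S_\xi^r$ be the class of families of smooth functions with an expansion

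$$u_k\sim e^{i\xi ky_1}\sum_{j\ge0}k^{r-j}W_j(y,kx_n),\qquad k\to\infty .$$

The profiles $W_j(y,\tau)$ are smooth, Schwartz in $\tau\ge0$, and supported in a fixed compact subset of $\Sigma$ in $y$. A fixed cutoff in $x_n$ is understood. The expansion means that sufficiently long partial sums approximate $u_k$ to any power of $k^{-1}$ in any $C^N(M)$ norm.

These classes are preserved by smooth multipliers, and $\mathscr S_\xi^r\mathscr S_{\xi'}^{r'}\subset\mathscr S_{\xi+\xi'}^{r+r'}$. A family in $\mathscr S_\xi^r$ is $O(k^{r-1/2})$ in $L^2$ and $O(k^{r+1/2})$ in $H^1$.

Freeze the bilinear form $A_s=\mu_0(h^{-1}+sg^{-1})$ at $(y,0)$. Define $T_{s,\xi}$ on $H^1(0,\infty)$ by

$$\langle T_{s,\xi}W,Z\rangle=\int_0^\infty A_s\big(i\xi W\,dy_1+W'dx_n,\ -i\xi Z\,dy_1+Z'dx_n\big)\,d\tau .$$

The transpose of $T_{s,\xi}$ is $T_{s,-\xi}$. For $\xi\neq0$,

$$\langle T_{s,\xi}W,\overline W\rangle=b_0(W)+s\,b_1(W),\qquad b_0(W),\,b_1(W)\ge C^{-1}\|W\|_{H^1}^2 .\tag{3.1}$$

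Thus $T_{s,\xi}$ is invertible for $s\in\Omega\cup\{0\}$. It is a constant coefficient ordinary differential operator with no imaginary characteristic root. Its inverse therefore sends Schwartz functions and $\delta_0$ to Schwartz functions, smoothly in $y$.

**Lemma 3.1.** *Let $s\in\Omega\cup\{0\}$ and $\xi\neq0$, and suppose $R=R(s,f)$ exists.*

1. *If $u_k\in\mathscr S_\xi^r$ has leading profile $W_0$, then $R(u_k\mu)\in\mathscr S_\xi^{r-2}$, with leading profile $\mu_0T_{s,\xi}^{-1}W_0$.*
2. *If $\chi\in C_c^\infty(\Sigma)$, then $R(e^{i\xi ky_1}\chi\,dy)\in\mathscr S_\xi^{-1}$, with leading profile $\chi T_{s,\xi}^{-1}\delta_0$.*

*Proof.* Apply $L_s^f$ to $k^{r-2}e^{i\xi ky_1}W(y,kx_n)$, and expand the coefficients in powers of $x_n=\tau/k$. The result is an interior source of order $k^r$ and a boundary source of order $k^{r-1}$. Their leading parts are the interior and boundary parts of $T_{s,\xi}W$.

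Hence the profiles can be found successively by inverting $T_{s,\xi}$, and this preserves supports in $y$. After sufficiently many steps the residual is $O(k^{-N})$ in any prescribed norm. Elliptic regularity for the fixed operator $R$ estimates the remainder. ∎

### 3.2. The limit of oscillating loads

Put $E=T_{0,1}^{-1}\delta_0$, so that $T_{0,-1}^{-1}\delta_0=\overline E$, and put

$$I(s,y)=\int_0^\infty\overline E\;T_{s,1}^{-1}E\,d\tau .$$

Applying (3.1) to $W=T_{s,1}^{-1}E$ gives $\overline I=b_0(W)+sb_1(W)$. Thus $I\in\Omega$ for $s\in\Omega$. With the principal square root, define

$$\kappa(s,y)=\sqrt8\,s^2\beta(y,0)\mu_0(y)\sqrt{I(s,y)} .$$

This function is smooth on $\overline\Sigma$, holomorphic in $s\in\Omega$, nowhere zero, and positive for $s>0$.

Given $\sigma\in C_c^\infty(\Sigma;\mathbb C)$, write $\sigma=\chi_+\chi_-$ with $\chi_\pm\in C_c^\infty(\Sigma;\mathbb C)$. Consider the loads

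$$f_k=k^{5/2}\big(\chi_+e^{iky_1}+\chi_-e^{-iky_1}\big)dy,\qquad V_k=V_s^{f_k}.$$

They act in the limit like the Robin term $\kappa^2\sigma\,dy$.

**Lemma 3.2.** *The operators $V_k:H^1\to(H^1)'$ are bounded uniformly in $k$, and locally uniformly in $s$. If $s\in\Omega$ and $R=R(s,f)$ exists, then for $\phi\in H^1$,*

$$RV_k\phi\rightharpoonup0,\qquad (RV_k)^2\phi\to R(\kappa^2\sigma\phi)\quad\text{in }H^1 .$$

*For smooth $\phi$, the second limit also holds pointwise on $M\setminus\overline\Sigma$. For small $\varepsilon$ and $\psi\in(H^1)'$,*

$$(L_s^f-\varepsilon V_k)^{-1}\psi\rightharpoonup(L_s^f-\varepsilon^2\kappa^2\sigma)^{-1}\psi .\tag{3.2}$$

*Proof.* By Lemma 3.1, $w^{f_k}$ is a sum of two families in $\mathscr S_{\pm1}^{3/2}$, with leading profiles $\chi_+E$ and $\chi_-\overline E$. Split $V_k=V_k^++V_k^-$ accordingly.

To bound $\langle V_k^\pm u,v\rangle$, integrate by parts once in $y_1$ in each of finitely many terms of the expansion; the remainder is a bounded function. The integration gains a factor $k^{-1}$. The remaining factor $k^{1/2}$ is absorbed by

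$$\|W(y,kx_n)v\|_{L^2}\le Ck^{-1/2}\sup_{x_n}\|v(\cdot,x_n)\|_{L^2_y}\le Ck^{-1/2}\|v\|_{H^1}.$$

This proves uniform boundedness, so it suffices to prove the limits for smooth $\phi$.

We have $RV_k^\pm\phi\in\mathscr S_{\pm1}^{-1/2}$. These families are bounded in $H^1$ and tend to zero in $L^2$, which gives the weak limit. Next, $(RV_k^\pm)^2\phi\in\mathscr S_{\pm2}^{-1}$ tends to zero in $H^1$.

The two mixed terms $V_k^\mp RV_k^\pm\phi$ have the form $u_k\mu$ with $u_k\in\mathscr S_0^1$. Such a family converges in $(H^1)'$ to the boundary density $\mu_0\big(\int_0^\infty W_0\,d\tau\big)dy$, because

$$\|v(\cdot,x_n)-v(\cdot,0)\|_{L^2_y}\le Cx_n^{1/2}\|v\|_{H^1}.$$

By Lemma 3.1, the two limits add up to

$$4s^4\beta^2\mu_0^2\sigma\phi\left(\int_0^\infty\overline E\,T_{s,1}^{-1}E\,d\tau+\int_0^\infty E\,T_{s,-1}^{-1}\overline E\,d\tau\right)=\kappa^2\sigma\phi .$$

This proves the strong limit. Away from $\overline\Sigma$ all the sources are $O(k^{-\infty})$, so local elliptic estimates give pointwise convergence there.

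It follows that the even powers of $RV_k$ converge strongly to powers of $R\kappa^2\sigma$, and the odd powers converge weakly to zero. The uniformly convergent Neumann series gives (3.2). ∎

### 3.3. Reduction to a local boundary operator

For $\psi\in C_c^\infty(\Sigma)$ set

$$K_j(s,f)\psi=\kappa_j\cdot\big(R_j(s,f)(\kappa_j\psi)\big)\big|_\Sigma .$$

**Proposition 3.3.** *Under the hypotheses of Theorem 1.2 or Theorem 1.3, one can choose $\Sigma$ with the following property. For every $s>\gamma$ and every finite-dimensional subspace $\mathcal E\subset\mathcal D$,*

$$K_1(s,f)=K_2(s,f)\quad\text{for all small }f\in\mathcal E .$$

*Proof for one receiver.* Choose $\Sigma$ with $z_1,z_2\notin\overline\Sigma$. Differentiate (2.2) twice at $f$ in the direction $f_k$, and let $k\to\infty$. Lemma 3.2 gives

$$\big(R_1(\kappa_1^2\sigma R_1\psi)\big)(z_1)=\big(R_2(\kappa_2^2\sigma R_2\psi)\big)(z_2).$$

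By (2.2), the functional $\varphi\mapsto(R_j\varphi)(z_j)$ on $C_c^\infty(\Sigma)$ does not depend on $j$. For small $f$ it is strictly positive on nonzero $\varphi\ge0$, by the strong maximum principle and Hopf's lemma. Since $\sigma$ is arbitrary, $\kappa_1^2R_1\psi=\kappa_2^2R_2\psi$ on $\Sigma$.

Let $N_j\psi=(R_j\psi)|_\Sigma$. These are bounded self-adjoint operators on $L^2(\Sigma,dy)$, and $N_2=\varrho N_1$ with $\varrho=\kappa_1^2/\kappa_2^2$. Taking adjoints shows that $\varrho$ commutes with $N_1$, and hence so does $\varrho^{1/2}$. Thus $N_2=\varrho^{1/2}N_1\varrho^{1/2}$, which says that $K_1=K_2$.

*Proof for one resonance.* Choose a closed disc $B\subset\Omega$ centered at $s_0$ containing no other resonance of either unloaded medium. We use the following standard consequence of the operator Rouché theorem [9].

There is $\delta>0$ such that, for every holomorphic family of symmetric operators $Q(s):H^1\to(H^1)'$ with $\sup_B\|Q\|<\delta$, the family $L_s-Q(s)$ has exactly one resonance $\mathfrak s[Q]$ in $B$. It is simple and lies in the interior of $B$. The inverse has there the residue

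$$\frac{\phi\otimes\phi}{\langle\partial_s(L_s-Q)\phi,\phi\rangle},$$

where $\phi$ spans the kernel. Fix $\psi_0\in(H^1)'$ that does not annihilate the unperturbed mode, and decrease $\delta$ if necessary. Then

$$\mathfrak s[Q]=\frac{\oint_{\partial B}s\,G(s)\,ds}{\oint_{\partial B}G(s)\,ds},\qquad G(s)=\langle\psi_0,(L_s-Q(s))^{-1}\psi_0\rangle .\tag{3.3}$$

In particular, $\mathfrak s[Q]$ is holomorphic in parameters.

The hypothesis says that the homogeneous Taylor terms of $\mathfrak s_1[V_1^f]$ and $\mathfrak s_2[V_2^f]$ agree for real $f$, and hence for complex $f$. So these two functions agree whenever $\sup_B\|V_j^f\|<\delta$ for $j=1,2$.

Fix a small $f\in\mathcal E$ and use the loads $f+\varepsilon f_k$. By Lemma 3.2 they are admissible for small $\varepsilon$, independently of $k$. Pass to the limit in (3.3), using (3.2) and dominated convergence. After continuation in $\varepsilon^2$ we obtain

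$$\mathfrak s_1[V_1^f+\kappa_1^2\sigma]=\mathfrak s_2[V_2^f+\kappa_2^2\sigma]=:\mathfrak s(\sigma)$$

for all $\sigma\in C_c^\infty(\Sigma;\mathbb C)$ with sufficiently small supremum norm.

Let $\phi_j$ be the corresponding modes. Differentiating their equations in $\sigma$ and pairing with $\phi_j$ gives

$$d\mathfrak s(\sigma)\dot\sigma=C_j\int_\Sigma\kappa_j^2\phi_j^2\,\dot\sigma\,dy,\qquad C_j\neq0 .$$

Consequently, if $\phi_1$ has no zero on the connected set $\Sigma$, we can normalize $\phi_2$ so that

$$\kappa_1\phi_1=\kappa_2\phi_2\quad\text{on }\Sigma .\tag{3.4}$$

By unique continuation, the unloaded mode of $\mathcal M_1$ does not vanish identically on $\Gamma$. Choose $\Sigma$ so that it has no zero on $\overline\Sigma$. For small $f$, the same is true of the mode $\phi^f$ at $\mathfrak s(0)$.

Take $\psi\in C_c^\infty(\Sigma)$ with $\int\kappa_1\psi\phi^f\,dy\neq0$ at $s=\mathfrak s(0)$. Then $K_1(s,f)\psi$ has a simple pole at $\mathfrak s(0)$, and its residue has no zero on $\overline\Sigma$. For $s\neq\mathfrak s(0)$ close to this pole, the function

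$$\sigma=\frac{\psi}{K_1(s,f)\psi}$$

is therefore smooth, compactly supported and small.

The function $\phi_1=R_1(s,f)(\kappa_1\psi)$ has no zero on $\Sigma$ and satisfies $L_{1,s}^f\phi_1=\kappa_1^2\sigma\phi_1$. Hence $s=\mathfrak s(\sigma)$. By (3.4), the second mode satisfies

$$L_{2,s}^f\phi_2=\kappa_2^2\sigma\phi_2=\kappa_2\psi .$$

It follows that $K_2(s,f)\psi=\kappa_2\phi_2=\kappa_1\phi_1=K_1(s,f)\psi$.

This identity continues meromorphically to all $s\in\Omega$. The admissible $\psi$ span $C_c^\infty(\Sigma)$, so the proof is complete. ∎

## 4. Unique recovery of the linearized operator at a fixed frequency

**Theorem 4.1.** *Assume the conclusion of Proposition 3.3. For each $s>\gamma$ there are a diffeomorphism $\Phi_s:M_1\to M_2$ fixing $\Sigma$ and a smooth function $\omega_s>0$ such that*

$$\langle L_{2,s}u,v\rangle=\big\langle L_{1,s}(\omega_s\,u\circ\Phi_s),\ \omega_s\,v\circ\Phi_s\big\rangle,\tag{4.1}$$

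$$\Phi_s^*(\beta_2w_2^f\mu_2)=\omega_s^2\,\beta_1w_1^f\mu_1\qquad\text{for all }f\in\mathcal D.\tag{4.2}$$

We need the following version of the boundary control method. It is essentially known [2, 11]. We include a proof because of the unknown factors $\kappa_j$.

**Lemma 4.2.** *For $j=1,2$, let $H_j$ be a positive self-adjoint operator in $L^2(M_j,\rho_j)$ defined by a form*

$$\int_{M_j}\big(\langle du,dv\rangle_{\mathfrak g_j}+Q_juv\big)\rho_j+\int_{\partial M_j}uv\,\eta_j$$

*with smooth real coefficients and $\rho_j>0$. Suppose that $H_1$ and $H_2$ have the same eigenvalues. Suppose also that they have real orthonormal eigenbases with $\kappa_1\phi_{1,l}=\kappa_2\phi_{2,l}$ on $\Sigma$, where the $\kappa_j$ are smooth and positive.*

*Then there are an isometry $\Phi:(M_1,\mathfrak g_1)\to(M_2,\mathfrak g_2)$ fixing $\Sigma$ and a smooth $\omega>0$ such that $v\mapsto\omega\,v\circ\Phi$ is unitary and intertwines $H_2$ with $H_1$.*

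*Proof.* Let $d_j$ be the Riemannian distance. Finite propagation speed and Tataru's unique continuation theorem ([22]; see [11, Chapter 3]) give the following fact. If $O$ is a nonempty open subset of $M_j$ or of $\partial M_j$, and $v\in L^2$, then

$$v=0\text{ on }\{d_j(\cdot,O)<r\}\iff H_j^{-1/2}\sin(tH_j^{1/2})v=0\text{ on }(-r,r)\times O .\tag{4.3}$$

Let $U$ be the unitary map sending $\phi_{1,l}$ to $\phi_{2,l}$. Call a pair $e=(e_1,e_2)$ of real continuous functions *matched* if $Ue_1=e_2U$ as multiplication operators. The matched pairs form a closed unital subalgebra $\mathcal C$ of $C(M_1\sqcup M_2)$. Call two points equivalent if no element of $\mathcal C$ separates them. By the Stone–Weierstrass theorem, $\mathcal C$ consists of all continuous functions that are constant on classes.

*Distance functions are matched.* For open $O\subset\Sigma$, the right side of (4.3) is preserved by $U$. So $U$ intertwines the indicators of $\{d_j(\cdot,O)<r\}$ for all $r$, and the functions $d_j(\cdot,O)$ are matched. Shrinking $O$ shows that the functions $d_j(\cdot,y)$ are matched for $y\in\Sigma$.

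Let $Z$ be a class and $Z_j=Z\cap M_j$. By separability there is $e\ge0$ in $\mathcal C$ with zero set $Z$. Unitary equivalence gives $\min e_1=\min e_2$, so both $Z_j$ are nonempty. The map $U$ intertwines the indicators of $O_j=\{e_j<\varepsilon\}$. By (4.3), the functions $d_j(\cdot,O_j)$ are matched. Letting $\varepsilon\to0$, so are the functions $d_j(\cdot,Z_j)$.

*Each $Z_j$ is a single point.* Let $S$ be the set of points of $M_1$ equivalent to no other point of $M_1$. By the preceding paragraph, $x\in S$ if and only if $d_1(\cdot,x)$ is constant on classes. Thus $S$ is closed and contains $\Sigma$.

A point sufficiently near a given point of $\Sigma$ is determined by its distances to the points of $\Sigma$, since these give its boundary normal coordinates. Hence $S$ has nonempty interior.

Let $x_0$ be an interior point of $M_1$ in the closure of $\operatorname{int}S$, and take a sufficiently small geodesic ball about $x_0$. Suppose $x$ lies in this ball and $x'\in M_1$ is equivalent to $x$. Then $d_1(x',x_0)=d_1(x,x_0)$, so $x'$ also lies in the ball. Moreover, $d_1(x,\cdot)=d_1(x',\cdot)$ on an open subset of the ball. Differentiating at a point $y\neq x,x'$ of that subset gives $\exp_y^{-1}x=\exp_y^{-1}x'$, so $x=x'$. Thus the ball lies in $S$.

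By connectedness $S=M_1$. The same argument applies to $M_2$.

*Conclusion.* The classes define a bijection $\Phi:M_1\to M_2$ that fixes $\Sigma$ and preserves distance. It is a smooth isometry by the Myers–Steenrod theorem, with boundary normal coordinates giving smoothness up to the boundary. Also $U\big((e\circ\Phi)v\big)=e\,Uv$ for every $e\in C(M_2)$.

The first eigenfunctions have no zeros, and have the same sign because they do on $\Sigma$. Taking $v=\phi_{1,1}$ and $e=\phi_{2,l}/\phi_{2,1}$ gives

$$\phi_{1,l}=\omega\,\phi_{2,l}\circ\Phi,\qquad \omega=\phi_{1,1}/(\phi_{2,1}\circ\Phi)>0 .$$

Hence $U^{-1}v=\omega\,v\circ\Phi$. ∎

*Proof of Theorem 4.1.* Fix a nonzero $f_0\ge0$ in $\mathcal D$, supported in $\Sigma$. The maximum principle and Hopf's lemma give $w_j^{f_0}>0$ on all of $M_j$. Thus $\rho_j=\beta_jw_j^{f_0}\mu_j$ is a positive density.

Fix $s>\gamma$ and a small $f$ in a given line of $\mathcal D$. Let $H_j$ be the operator in $L^2(M_j,\rho_j)$ with form $L_{j,s}^f$. It is positive, and its metric

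$$\mathfrak g_j^{-1}=(\mu_j/\rho_j)(h_j^{-1}+sg_j^{-1})$$

does not depend on $f$.

The load $f+\lambda f_0/(2s^2)$ gives the operator $L_{j,s}^f-\lambda\rho_j$. Therefore

$$K_j\Big(s,f+\frac{\lambda f_0}{2s^2}\Big)=\sum_l\frac{(\kappa_j\phi_{j,l})\otimes(\kappa_j\phi_{j,l})}{\lambda_{j,l}-\lambda}\quad\text{on }\Sigma .$$

These two meromorphic functions of $\lambda$ agree near $0$, and hence everywhere.

The traces on $\Sigma$ of a basis of an eigenspace are linearly independent, by unique continuation. Comparing poles and residues therefore gives equal eigenvalues with equal multiplicities. After orthogonal changes of basis in the eigenspaces, it also gives $\kappa_1\phi_{1,l}=\kappa_2\phi_{2,l}$ on $\Sigma$.

Lemma 4.2 now provides $\Phi$ and $\omega$ for which (4.1) holds with $L_{j,s}^f$ in place of $L_{j,s}$. An isometry is determined by its restriction to $\Sigma$, so $\Phi$ does not depend on $f$. Neither does $\omega$, because unitarity gives $\Phi^*\rho_2=\omega^2\rho_1$.

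Taking $f=0$ gives (4.1). Subtracting it gives (4.2) for small $f$, and then for all $f$ by linearity. ∎

## 5. Proofs of the main results

### 5.1. Uniqueness

**Lemma 5.1.** *For distinct points $x_1,\dots,x_N\in M$, the functionals $f\mapsto w^f(x_i)$ on $\mathcal D$ are linearly independent.*

*Proof.* Suppose $\sum a_iw^f(x_i)=0$ for all $f$. Let $G_x\in L^1(M)$ be the Green function of $L_0$ with pole $x$, and put $G=\sum a_iG_{x_i}$. Away from the poles, $G$ satisfies the homogeneous equation and boundary condition.

For $f$ supported away from the poles we have $w^f(x_i)=\int_\Gamma G_{x_i}f$. So $G$ has zero Cauchy data on an open part of $\Gamma$. The complement of the poles is connected, so unique continuation gives $G=0$ almost everywhere.

Thus $\sum a_iv(x_i)=0$ for every smooth $v$ satisfying the homogeneous boundary condition. Such functions take arbitrary values at the $x_i$, so every $a_i$ is zero. ∎

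*Proof of Theorems 1.2 and 1.3.* Proposition 3.3 and Theorem 4.1 give (4.1) and (4.2) for each $s>\gamma$. Dividing (4.2) by the same identity for $f_0$ yields

$$\frac{w_2^f}{w_2^{f_0}}\circ\Phi_s=\frac{w_1^f}{w_1^{f_0}},\qquad f\in\mathcal D .$$

The right side does not involve $s$, and by Lemma 5.1 these ratios separate the points of $M_2$. Hence $\Phi_s=\Phi$ is independent of $s$. By (4.2), so is $\omega_s=\omega$. This is the step at which the nonlinearity removes the frequency-dependent gauge.

Identify $M_2$ with $M_1$ through $\Phi$. Both sides of (4.1) are now polynomials in $s$, so their coefficients agree. Take $u=1$. The interior part of the coefficient of $s^0$ and the boundary part of the coefficient of $s^1$ give

$$\operatorname{div}_{\mu_1}\nabla_{h_1}\omega=0\ \text{ in }M_1,\qquad N_{\mu_1}(\nabla_{g_1}\omega)=0\ \text{ on }\partial M_1 .$$

If $\omega$ were not constant, it would attain its maximum on the boundary. At that point its tangential derivatives vanish, and the boundary condition forces $d\omega=0$. This contradicts Hopf's lemma.

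Thus $\omega^2=a$ is constant and $L_{2,s}=aL_{1,s}$. Comparing coefficients shows that $g,h,\alpha,q$ agree and that $(\mu_2,\eta_2)=a(\mu_1,\eta_1)$.

Identity (4.2) now reads $\beta_2w_2^f=\beta_1w_1^f$. Since $\Phi$ fixes $\Sigma$, we have $w_2^{f_0}=a^{-1}w_1^{f_0}$, and so $\beta_2=a\beta_1$. It follows that $aw_2^f=w_1^f$ for every $f\in\mathcal D$. Applying $L_{1,0}$ shows that the two copies of each $f\in\mathcal D$ coincide on $\partial M_1$. Hence $\Phi$ fixes all of $\Gamma$, and Theorem 1.3 is proved.

In the setting of Theorem 1.2, Lemma 2.1 also gives

$$w_1^f(z_1)=w_2^f(z_2)=a^{-1}w_1^f(\Phi^{-1}z_2),\qquad f\in\mathcal D .$$

Lemma 5.1 forces $\Phi(z_1)=z_2$ and $a=1$. ∎

*Proof of Corollary 1.5.* The zero input gives $p_{0,1}(z_1)=p_{0,2}(z_2)$. The difference $p_j-p_{0,j}$ solves (1.1) with $\alpha_j$ replaced by $\alpha_j-2\beta_jp_{0,j}$. Apply Theorem 1.2 and set $\psi=p_{0,2}-p_{0,1}$. ∎

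### 5.2. Non-uniqueness for the linear equation

*Proof of Theorem 1.4.* Write $r=|x|$ and set

$$Y=x_1\partial_2-x_2\partial_1,\qquad \Theta=\partial_r\otimes Y+Y\otimes\partial_r .$$

Choose nonzero functions $b_i\in C_c^\infty(1/3,2/3)$, $i\ge1$, with disjoint supports and $\int b_i\,dr=0$. Take them so small that $\sum_i\|b_i\|_{C^N}$ converges for every $N$ and the sums below lie in a prescribed $C^\infty$ neighborhood of zero. For signs $\epsilon_i=\pm1$ with $\epsilon_1=1$, put

$$b=\sum_i\epsilon_ib_i,\qquad h_b^{-1}=c^2g^{-1}+b(r)\Theta .$$

These are uncountably many smooth Riemannian metrics.

Let $b$ and $\tilde b$ be two such functions, so that $b^2=\tilde b^2$. A diffeomorphism preserving $g$ is an orthogonal map. If it sends $h_b$ to $h_{\tilde b}$, then it sends $bY$ to $\tilde bY$. On the support of $b_1$ the functions $b$ and $\tilde b$ coincide, so the map preserves the linear vector field $Y$. Therefore $b=\tilde b$, which proves (1).

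For real $s>\gamma$, define

$$\vartheta_s(r)=\frac1{s+c^2}\int_0^r(\tilde b-b)\,dr',\qquad \Psi_s(x)=\exp\big(\vartheta_s(|x|)Y\big)x .$$

The diffeomorphism $\Psi_s$ rotates each sphere and preserves volume. It is the identity outside the shell $\mathcal A=\{1/3<r<2/3\}$. It fixes $Y$ and sends $\partial_r$ to $\partial_r+\vartheta_s'Y$. Therefore

$$(\Psi_s)_*(h_b^{-1}+sg^{-1})=(s+c^2)g^{-1}+\big(b+(s+c^2)\vartheta_s'\big)\Theta+\vartheta_s'\big((s+c^2)\vartheta_s'+2b\big)Y\otimes Y .$$

The coefficient of $\Theta$ is $\tilde b$. The coefficient of $Y\otimes Y$ is $(\tilde b^2-b^2)/(s+c^2)=0$. Thus $\Psi_s$ carries $L_{b,s}$ to $L_{\tilde b,s}$.

For any source supported in $M\setminus\mathcal A$, including boundary sources, the two inverses therefore agree on $M\setminus\mathcal A$. By analyticity this holds throughout $\operatorname{Re}s>\gamma$. Inverting the Laplace transform proves (2).

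If $\beta=0$ on $\mathcal A$, the Picard iterates of (2.1) for the two media agree on $M\setminus\mathcal A$, by induction. So do their limits, which proves (3). ∎

## References

1. M. I. Belishev, *An unitary invariant of semi-bounded operator and its application to inverse problems*, arXiv:1004.1646.
2. M. I. Belishev and Y. V. Kurylev, *To the reconstruction of a Riemannian manifold via its spectral data (BC-method)*, Comm. Partial Differential Equations 17 (1992).
3. C. I. Cârstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, *The anisotropic Calderón problem and its linearizations from local boundary measurements*, arXiv:2612.32591.
4. H. Chen and C. T. Chan, *Transformation media that rotate electromagnetic fields*, Appl. Phys. Lett. 90 (2007).

<!-- -->

6. V. Duchêne, I. Vukićević and M. I. Weinstein, *Scattering and localization properties of highly oscillatory potentials*, Comm. Pure Appl. Math. 67 (2014).
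7. S.-R. Fu, D. Qiu, T. Zheng and T. Zhou, *Stable determination of coefficients for the nonlinear third-order acoustic equations*, arXiv:2609.12974.

<!-- -->

9. I. C. Gohberg and E. I. Sigal, *An operator generalization of the logarithmic residue theorem and the theorem of Rouché*, Math. USSR Sbornik 13 (1971).
10. L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.
11. A. Katchalov, Y. Kurylev and M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.
12. R. Kohn and M. Vogelius, *Determining conductivity by boundary measurements*, Comm. Pure Appl. Math. 37 (1984).
13. Y. Kurylev, M. Lassas and G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. 212 (2018).
14. Y. Kurylev, M. Lassas and R. Weder, *Multidimensional Borg–Levinson theorem*, Inverse Problems 21 (2005); arXiv:math/0406582.
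15. M. Lassas, T. Liimatainen and M. Salo, *The Poisson embedding approach to the Calderón problem*, Math. Ann. 377 (2020).
16. L. Li and Y. Zhang, *On inverse problems for a strongly damped wave equation on compact manifolds*, arXiv:2309.16182.
17. OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, 2026.
18. D. Qiu, X. Xu, Y. Ye and T. Zhou, *Gauge symmetry and uniqueness in inverse problems for the JMGT equation*, arXiv:2604.28023.
19. D. Qiu, X. Xu, Y. Ye and T. Zhou, *Inverse boundary value problems of determining nonlinear coefficients for the JMGT equation*, arXiv:2603.14194.
20. M. Salo and L. Tzou, *Inverse problems for semilinear elliptic PDE with measurements at a single point*, Proc. Amer. Math. Soc. 151 (2023).
21. D. Schueth, *Continuous families of isospectral metrics on simply connected manifolds*, Ann. of Math. 149 (1999).
22. D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. Partial Differential Equations 20 (1995).
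23. L. Tzou, *Determining Riemannian manifolds from nonlinear wave observations at a single point*, Inverse Problems 39 (2023).
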